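\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\uc}{\bar u^{\scriptscriptstyle C}}
\newcommand{\ub}{\bar u^{\scriptscriptstyle B}}
\newcommand{\vc}{\bar v^{\scriptscriptstyle C}}
\newcommand{\vb}{\bar v^{\scriptscriptstyle B}}
\newcommand{\E}{{\sf E}}
\newcommand{\K}{{\sf K}}
\newcommand{\D}{{\sf D}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bra}[1]{\bigl(#1\bigr|}
\newcommand{\ket}[1]{\bigl|#1\bigr)}
\newcommand{\bk}[2]{\bigl(#1\,\big|\,#2\bigr)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
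\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products in models with $GL(3)$\\[1ex]
trigonometric $R$-matrix.\\[1.6ex] A short proof of the sum formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We give a short proof of the sum formula of Pakuliak, Ragoucy and Slavnov for the
scalar product of generic Bethe vectors in models with $GL(3)$ trigonometric
$R$-matrix. The scalar product is a single matrix element of the vacuum expectation
value of a product of monodromy matrices. We diagonalize this expectation value, and
the sum over partitions appears as its spectral decomposition. The same basis gives
the two highest coefficients in terms of Izergin determinants. Apart from the
definitions, the proof uses only the Yang--Baxter equation and the unitarity of the
$R$-matrix.
\end{abstract}

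\section{Introduction}

Form factors and correlation functions of the models solvable by the algebraic Bethe
ansatz \cite{FadST79,KulR83} are built from scalar products of Bethe vectors. For
generic vectors such a product is described by a sum formula. This is a sum over
partitions of the Bethe parameters, in which the model enters only through its vacuum
eigenvalues and every term contains two so-called highest coefficients.

In the $GL(2)$ case the sum formula goes back to \cite{Kor82,IzeK84}, and the highest
coefficient is the domain wall partition function computed by Izergin \cite{Ize87}.
Reshetikhin \cite{Res86} treated the $GL(3)$-invariant $R$-matrix by a diagram
technique. His highest coefficient is also a partition function, which was later
expressed through Izergin determinants in \cite{Whe12,BelPRS12}.

The formula for the $GL(3)$ trigonometric $R$-matrix is due to Pakuliak, Ragoucy and
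Slavnov \cite{PakRS14}. Their proof starts from the multiple action formulas of
\cite{BelPRS13}, which were derived with Drinfeld currents. The resulting sums are
reduced with the help of an isomorphism changing $q$ into $q^{-1}$ and of identities
for the highest coefficients from \cite{PakRS13c}. The shortest earlier argument known
to us is that of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov
\cite{HutLPRS17,HutLPRS18} (see also \cite{LiaPR25}), which works in any rank. It needs
the coproduct formula for Bethe vectors, a preliminary description of the dependence of
the scalar product on the vacuum eigenvalues, and a composite model in which these
eigenvalues are specially chosen. It characterizes the highest coefficients by
recursions, so that their expression through Izergin determinants is a further
calculation.

Our goal is to prove the theorem of \cite{PakRS14}, with its explicit highest
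coefficients, without any of these tools. We write the scalar product as one matrix
element of
\[
M=\langle0|T_1(w_1)\cdots T_n(w_n)|0\rangle ,
\]
where $w_1,\dots,w_n$ are the Bethe parameters of both vectors. The matrix $M$ has an
eigenbasis that does not depend on the model and is labeled by partitions of these
parameters. Each term of its spectral decomposition is a product of two overlaps, and
each overlap is a highest coefficient times a product of simple factors. No terms have
to be recombined or canceled.

The main ingredients have predecessors. The eigenbasis is the $F$-basis of Maillet and
Sanchez de Santos \cite{MaiS96}, who showed for spin-$\frac12$ chains that it
diagonalizes the generating matrix of scalar products. Its higher rank versions appear
in \cite{AlbBFR00,McAW11}, and the diagonality of vacuum matrix elements is also
familiar from the geometric theory of $R$-matrices \cite{MauO12}. The presentation of a
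Bethe vector as a matrix element is the trace formula of Tarasov and Varchenko
\cite{TarV93}. Multiple commutation relations with Izergin determinants as
coefficients, close to the two-color expansions below, are studied in \cite{GerMS25}.
Freezing of lattice lines is a standard device for vertex models. What we add is the
use of this basis to obtain the whole $GL(3)$ formula, in particular the evaluation of
the two overlaps in section~\ref{S-SP}. We prove all these ingredients in the form in
which we need them.

Section~\ref{S-GB} fixes the model and the notation, and section~\ref{S-MR} states the
sum formula. In section~\ref{S-NT} we construct the eigenbasis and write the Bethe
vectors as matrix elements. The proof is completed in section~\ref{S-SP}.
Appendix~\ref{A-ID} contains the facts about the Izergin determinant that we use.

\section{General background\label{S-GB}}

\subsection{The model}

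Let $q\ne0,\pm1$ be a complex number,\footnote{Roots of unity are allowed. At $q=\pm1$
the $R$-matrix is diagonal, and the proof remains valid if the highest coefficients are
defined there by continuity in $q$. Indeed, $q^2\ne1$ is used only to establish
identities between rational functions in appendix~\ref{A-ID}.} and set
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad
g_{ij}(u,v)=\frac{q-q^{-1}}{u-v}\times
\begin{cases}u,& i>j,\\ v,& i<j.\end{cases}
\]
In terms of the $3\times3$ matrix units $\E_{ij}$, the trigonometric $R$-matrix is
\begin{equation}\label{R}
R(u,v)=f(u,v)\sum_{i}\E_{ii}\otimes\E_{ii}
+\sum_{i\ne j}\bigl(\E_{ii}\otimes\E_{jj}+g_{ij}(u,v)\,\E_{ji}\otimes\E_{ij}\bigr).
\end{equation}
The only results we quote without proof are the Yang--Baxter equation and the unitarity
relation \cite{Jim86}:
\begin{equation}\label{YB}
\begin{aligned}
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)&=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v),\\
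R_{21}(v,u)R_{12}(u,v)&=f(u,v)f(v,u).
\end{aligned}
\end{equation}

A model is given by a monodromy matrix $T(u)$, whose entries act in a space $V$ and obey
\begin{equation}\label{RTT}
R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v),
\end{equation}
and by vectors $|0\rangle\in V$, $\langle0|\in V^*$ such that $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
\begin{aligned}
T_{ii}(u)|0\rangle&=\lambda_i(u)|0\rangle,&\qquad T_{ij}(u)|0\rangle&=0\quad(i>j),\\
\langle0|T_{ii}(u)&=\lambda_i(u)\langle0|,&\qquad \langle0|T_{ij}(u)&=0\quad(i<j).
\end{aligned}
\end{equation}
Nothing else is assumed about $V$. We put $r_1=\lambda_1/\lambda_2$ and
$r_3=\lambda_3/\lambda_2$. Parameters are called generic if they are nonzero, no ratio
of two of them equals $1$ or $q^{\pm2}$, and $\lambda_2$ does not vanish at them.

\subsection{Notation}

We keep the conventions of \cite{PakRS14}. A bar denotes a set of parameters, braces
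denote a union, and $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ is a partition into disjoint,
possibly empty, subsets. If a set is an argument of $f$, $\lambda_i$, $r_i$ or $T_{ij}$,
the product over this set is meant. For example,
$f(\bu,\bv)=\prod_{u\in\bu}\prod_{v\in\bv}f(u,v)$.

For $\#\bx=\#\by=n$ the Izergin determinant is
\begin{equation}\label{K}
\K_n(\bx|\by)=\frac{\prod_{k,m}(qx_k-q^{-1}y_m)}{\prod_{k<m}(x_k-x_m)(y_m-y_k)}\,
\det\left[\frac{q-q^{-1}}{(x_k-y_m)(qx_k-q^{-1}y_m)}\right].
\end{equation}
Its left and right versions are $\K^{(l)}_n=x_1\cdots x_n\,\K_n$ and
$\K^{(r)}_n=y_1\cdots y_n\,\K_n$. In a formula with double superscripts and signs, one
takes either the first (upper) choice everywhere or the second (lower) one. We also use
\begin{equation}\label{D}
\D^{(l,r)}_n(\bx|\by)=\frac{\K^{(l,r)}_n(\bx|\by)}{f(\bx,\by)}
=(-q)^{\mp n}\,\K^{(r,l)}_n(\by|q^2\bx).
\end{equation}
The second equality is checked in appendix~\ref{A-ID}. We show there as well that these
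functions extend by continuity to sets with common elements.

For $\#\bt=\#\bx=a$ and $\#\bs=\#\by=b$, the highest coefficients are defined by
\begin{equation}\label{Z}
\Z^{(l,r)}_{a,b}(\bt;\bx|\bs;\by)=(-q)^{\mp b}\sum
\K^{(r,l)}_b(\bs|q^2\bw_\so)\,\K^{(l,r)}_a(\bw_\st|\bt)\,
\K^{(l,r)}_b(\by|\bw_\so)\,f(\bw_\so,\bw_\st),
\end{equation}
with the sum over $\bw=\{\bs,\bx\}\Rightarrow\{\bw_\so,\bw_\st\}$ such that
$\#\bw_\so=b$.

\section{Scalar product of Bethe vectors\label{S-MR}}

Let $\#\bu=a$ and $\#\bv=b$. The Bethe vector and the dual Bethe vector are
\begin{align}
\mathbb{B}^{a,b}(\bu;\bv)&=\sum
\frac{\K^{(l)}_k(\bv_\so|\bu_\so)\,f(\bu_\so,\bu_\st)f(\bv_\st,\bv_\so)}
{\lambda_2(\bu)\lambda_2(\bv_\st)f(\bv,\bu)}\,
T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)|0\rangle,\label{B}\\
\mathbb{C}^{a,b}(\bu;\bv)&=\sum
\frac{\D^{(r)}_k(\bv_\so|\bu_\so)\,f(\bu_\st,\bu_\so)f(\bv_\st,\bv_\so)}
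{\lambda_2(\bu)\lambda_2(\bv_\st)f(\bv_\st,\bu)}\,
\langle0|T_{32}(\bv_\st)T_{31}(\bu_\so)T_{21}(\bu_\st).\label{C}
\end{align}
Both sums are over $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ and
$\bv\Rightarrow\{\bv_\so,\bv_\st\}$ with $\#\bu_\so=\#\bv_\so=k$, for all $k$. These are
the explicit expressions of \cite{PakRS13b} in the normalization of
\cite{BelPRS13,PakRS14}, and we take them as definitions. Note that
$\D^{(r)}_k(\bv_\so|\bu_\so)=(-q)^k\K^{(l)}_k(\bu_\so|q^2\bv_\so)$ by \eqref{D}, which is
how \eqref{C} is written in \cite{PakRS14}.

\begin{prop}[\cite{PakRS14}]\label{P-main}
For generic Bethe parameters, the scalar product
$S_{a,b}=\mathbb{C}^{a,b}(\uc;\vc)\,\mathbb{B}^{a,b}(\ub;\vb)$ equals
\begin{equation}\label{sum}
S_{a,b}=\sum\frac{r_1(\uc_\st)r_1(\ub_\so)r_3(\vc_\st)r_3(\vb_\so)}
{f(\vc,\uc)f(\vb,\ub)}\;W_{\rm part},
\end{equation}
where
\begin{multline}\label{W}
W_{\rm part}=f(\ub_\st,\ub_\so)f(\uc_\so,\uc_\st)f(\vb_\so,\vb_\st)f(\vc_\st,\vc_\so)
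f(\vc_\so,\uc_\so)f(\vb_\st,\ub_\st)\\
\times\Z^{(l)}_{a-k,n}(\uc_\st;\ub_\st|\vc_\so;\vb_\so)\;
\Z^{(r)}_{k,b-n}(\ub_\so;\uc_\so|\vb_\st;\vc_\st).
\end{multline}
In \eqref{sum} each of the sets $\uc$, $\ub$, $\vc$, $\vb$ is divided into subsets
$\rm I$ and $\rm II$ in all ways such that $\#\uc_\so=\#\ub_\so=k$ and
$\#\vc_\so=\#\vb_\so=n$, with $0\le k\le a$ and $0\le n\le b$.
\end{prop}

\section{Necessary tools\label{S-NT}}

\subsection{Colored words}

We call the indices $1,2,3$ colors. A \emph{word} on a set $\bw$ of $n$ generic
parameters is an expression $X=i_1^{w_1}\cdots i_n^{w_n}$, where $w_1,\dots,w_n$ is the
set $\bw$ listed in some order and $i_k$ is a color given to $w_k$.

For each ordering of $\bw$, take a copy of $\bigotimes_{w\in\bw}\mathbb{C}^3_w$. Denote
its standard basis by $|X)$ (kets) and the dual basis by $(X|$ (bras), where $X$ runs
over the words written in this order. If two neighbors $u,v$ are put in the order $v,u$,
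we identify the old copy with the new one by the map $R(u,v)/f(u,v)$ acting in
$\mathbb{C}^3_u\otimes\mathbb{C}^3_v$. By \eqref{YB} these maps satisfy the Coxeter
relations of the symmetric group. Hence all copies are consistently identified with one
space $H(\bw)$ of dimension $3^n$, and the bracket $(X|Y)$ is defined for any two words
on $\bw$.

By \eqref{R} the identification reads as follows. Adjacent letters of the same color
commute, so we may write $i^{\bx}$ for a block of letters of color $i$. For $i\ne j$,
\begin{equation}\label{ex}
\begin{aligned}
f(u,v)\ket{\cdots i^uj^v\cdots}&=\ket{\cdots j^vi^u\cdots}
+g_{ij}(u,v)\ket{\cdots i^vj^u\cdots},\\
f(u,v)\bra{\cdots j^vi^u\cdots}&=\bra{\cdots i^uj^v\cdots}
+g_{ji}(u,v)\bra{\cdots j^ui^v\cdots}.
\end{aligned}
\end{equation}
Thus two parameters that cross either keep their colors or swap them. Three properties
follow at once.
\begin{itemize}
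\item[(a)] $(X|Y)=0$ unless every color occurs equally often in $X$ and in $Y$.
\item[(b)] Concatenation identifies $H(\bx)\otimes H(\by)$ with $H(\{\bx,\by\})$. In
particular, $(XX'|YY')=(X|Y)(X'|Y')$ if $X$ and $Y$ are words on the same set.
\item[(c)] Let $X^*$ be the word $X$ read backwards, with the colors $1$ and $3$
interchanged. Then $(X|Y)=(Y^*|X^*)$. Indeed, this operation exchanges the two relations
\eqref{ex}, because $g_{4-j,4-i}=g_{ij}$.
\end{itemize}

\begin{lemma}\label{L-freeze}
Let $X$ and $Y$ be words on disjoint sets $\bx$ and $\by$, with no color in common. Then
\[
f(\by,\bx)\,|YX)=|XY)+\cdots,\qquad f(\by,\bx)\,(XY|=(YX|+\cdots,
\]
where the dots are linear combinations of kets $|X'Y')$ and of bras $(Y'X'|$
respectively. In each of them $X'$ is a word on $\bx$ containing a color of $Y$, and
$Y'$ is a word on $\by$ containing a color of $X$.
\end{lemma}

\begin{proof}
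Move the parameters $\bx$ through $Y$ one at a time by \eqref{ex}. If colors are never
swapped, we get the displayed term. Otherwise consider the first swap. The moving
parameter takes a color of $Y$, and it has only unchanged letters of $Y$ left to cross.
It therefore ends with a color of $Y$. The claim about $Y'$ follows because the number
of letters of each color is conserved.
\end{proof}

Together with (b), the lemma lets us remove a block from either end of a bracket. If $Y$
is a word on $\by$ that does not contain the color $i$, then
\begin{equation}\label{rem}
\begin{aligned}
\bk{i^{\bx}P}{Yi^{\bx}Q}&=\frac{(P|YQ)}{f(\by,\bx)},&\qquad
\bk{Pi^{\bx}}{Qi^{\bx}Y}&=\frac{(P|QY)}{f(\bx,\by)},\\
\bk{Yi^{\bx}P}{i^{\bx}Q}&=\frac{(YP|Q)}{f(\bx,\by)},&\qquad
\bk{Pi^{\bx}Y}{Qi^{\bx}}&=\frac{(PY|Q)}{f(\by,\bx)}.
\end{aligned}
\end{equation}

The only other bracket that we need is the domain wall partition function. Its
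evaluation \cite{Kor82,Ize87} is recalled in appendix~\ref{A-ID}.

\begin{lemma}\label{L-DW}
Let $\{\bs,\bx\}\Rightarrow\{\bw_\so,\bw_\st\}$ with $\#\bw_\so=\#\bs=n$. Then
\[
\bk{i^{\bs}j^{\bx}}{i^{\bw_\so}j^{\bw_\st}}=
\begin{cases}\D^{(l)}_n(\bw_\so|\bs),& i>j,\\[2pt]
\D^{(r)}_n(\bw_\so|\bs),& i<j.\end{cases}
\]
\end{lemma}

\subsection{Diagonalization of the vacuum expectation value}

For a partition $\bw\Rightarrow\{\bw_1,\bw_2,\bw_3\}$ put
$N=f(\bw_3,\bw_2)f(\bw_3,\bw_1)f(\bw_2,\bw_1)$.

\begin{lemma}\label{L-basis}
The identity operator of $H(\bw)$ is the following sum over all such partitions:
\begin{equation}\label{id3}
\mathbf{1}=\sum N\,\ket{3^{\bw_3}2^{\bw_2}1^{\bw_1}}\bra{1^{\bw_1}2^{\bw_2}3^{\bw_3}}.
\end{equation}
On the span of the words in any two colors $i\ne j$,
\begin{equation}\label{id2}
\mathbf{1}=\sum f(\bw_\so,\bw_\st)\,\ket{i^{\bw_\so}j^{\bw_\st}}\bra{j^{\bw_\st}i^{\bw_\so}}.
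\end{equation}
\end{lemma}

\begin{proof}
Suppose that
$\bk{1^{\bw'_1}2^{\bw'_2}3^{\bw'_3}}{3^{\bw_3}2^{\bw_2}1^{\bw_1}}\ne0$. A parameter
$w\in\bw_3$ can be written first in the ket, with color $3$. If $w\notin\bw'_3$, then
moving it to the first place in the bra involves only the colors $1$ and $2$, and the
bracket vanishes by (b). Hence $\bw_3\subset\bw'_3$. The same argument at the right end
gives $\bw_1\subset\bw'_1$, so the two partitions coincide by (a). In that case we remove
$\bw_1$ and then $\bw_2$ by \eqref{rem} and find that the bracket equals $N^{-1}$. There
are $3^n$ partitions, so we have a pair of dual bases, which proves \eqref{id3}.

The order of the colors played no role, so \eqref{id3} remains true after any permutation
of them. Restricting it to words in two colors gives \eqref{id2}.
\end{proof}

Now define a matrix $\TT$ on $H(\bw)$, with entries acting in $V$, by
\begin{equation}\label{TT}
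\bra{i_1^{w_1}\cdots i_n^{w_n}}\,\TT\,\ket{j_1^{w_1}\cdots j_n^{w_n}}
=T_{i_1j_1}(w_1)\cdots T_{i_nj_n}(w_n).
\end{equation}
Relation \eqref{RTT} says exactly that $\TT$ does not depend on the ordering used in
\eqref{TT}. Let $M=\langle0|\TT|0\rangle$. It is an operator on $H(\bw)$.

\begin{lemma}\label{L-diag}
We have
\begin{equation}\label{M}
M=\sum\lambda_1(\bw_1)\lambda_2(\bw_2)\lambda_3(\bw_3)\,N\,
\ket{3^{\bw_3}2^{\bw_2}1^{\bw_1}}\bra{1^{\bw_1}2^{\bw_2}3^{\bw_3}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{vac}, the matrix element
\[
\bra{1^{\bw_1}2^{\bw_2}3^{\bw_3}}M\ket{2^{\bw}}
=\langle0|T_{12}(\bw_1)T_{22}(\bw_2)T_{32}(\bw_3)|0\rangle
\]
vanishes unless $\bw_1=\bw_3=\emptyset$. Thus \eqref{id3} gives
$M\ket{2^{\bw}}=\lambda_2(\bw)\ket{2^{\bw}}$ for every set $\bw$. Next,
$\langle0|T_{i3}(w)=\delta_{i3}\lambda_3(w)\langle0|$ and
$T_{i1}(w)|0\rangle=\delta_{i1}\lambda_1(w)|0\rangle$. Therefore
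\[
M\ket{3^{\bw_3}2^{\bw_2}1^{\bw_1}}
=\lambda_3(\bw_3)\lambda_1(\bw_1)\;
\ket{3^{\bw_3}}\otimes M\ket{2^{\bw_2}}\otimes\ket{1^{\bw_1}}.
\]
So the kets in \eqref{id3} are eigenvectors of $M$ with the eigenvalues shown in
\eqref{M}.
\end{proof}

\subsection{Bethe vectors as matrix elements}

\begin{lemma}\label{L-BV}
The vectors \eqref{B} and \eqref{C} are
\begin{equation}\label{BV}
\mathbb{B}^{a,b}(\bu;\bv)=
\frac{\bra{1^{\bu}2^{\bv}}\TT\ket{3^{\bv}2^{\bu}}}{\lambda_2(\bu)\lambda_2(\bv)}\,|0\rangle,
\qquad
\mathbb{C}^{a,b}(\bu;\bv)=\langle0|\,
\frac{\bra{2^{\bu}3^{\bv}}\TT\ket{2^{\bv}1^{\bu}}}{\lambda_2(\bu)\lambda_2(\bv)}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{id2} separately to $\bu$ and to $\bv$:
\begin{align*}
\ket{3^{\bv}2^{\bu}}&=\sum f(\bu_\so,\bu_\st)f(\bv_\st,\bv_\so)\,
\bk{2^{\bu_\st}3^{\bu_\so}2^{\bv_\so}3^{\bv_\st}}{3^{\bv}2^{\bu}}\;
\ket{3^{\bu_\so}2^{\bu_\st}3^{\bv_\st}2^{\bv_\so}},\\
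\bra{2^{\bu}3^{\bv}}&=\sum f(\bu_\st,\bu_\so)f(\bv_\st,\bv_\so)\,
\bk{2^{\bu}3^{\bv}}{3^{\bv_\st}2^{\bv_\so}2^{\bu_\st}3^{\bu_\so}}\;
\bra{2^{\bv_\so}3^{\bv_\st}3^{\bu_\so}2^{\bu_\st}}.
\end{align*}
By (a), only $\#\bu_\so=\#\bv_\so=k$ contributes. Remove $\bu_\st$ and then $\bv_\st$ from
the first bracket, and $\bv_\st$ and then $\bu_\st$ from the second one. By \eqref{rem}
and lemma~\ref{L-DW} the brackets are equal to
\[
\frac{\D^{(l)}_k(\bv_\so|\bu_\so)}{f(\bv,\bu_\st)f(\bv_\st,\bu_\so)}
=\frac{\K^{(l)}_k(\bv_\so|\bu_\so)}{f(\bv,\bu)}
\qquad\text{and}\qquad
\frac{\D^{(r)}_k(\bv_\so|\bu_\so)}{f(\bv_\st,\bu)}.
\]
Substitute these expansions into \eqref{BV} and use \eqref{TT}. The factor
$T_{22}(\bv_\so)$ stands next to the vacuum and gives $\lambda_2(\bv_\so)$. We obtain
\eqref{B} and \eqref{C} term by term.
\end{proof}

\section{Scalar product\label{S-SP}}

\subsection{The highest coefficients as brackets}

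\begin{lemma}\label{L-Z}
Let $\#\bt=\#\bx=a$, $\#\bs=\#\by=b$ and $\bw=\{\bs,\bx\}$. Then
\begin{equation}\label{Zbr}
\bk{2^{\bt}3^{\bs}1^{\bx}2^{\by}}{3^{\by}2^{\bw}1^{\bt}}
=\frac{\Z^{(l)}_{a,b}(\bt;\bx|\bs;\by)}{f(\by,\bw)f(\bw,\bt)f(\by,\bt)}.
\end{equation}
If the colors $1$ and $3$ are interchanged, the same formula holds with
$\Z^{(r)}_{a,b}$.
\end{lemma}

\begin{proof}
By \eqref{id2} and lemma~\ref{L-DW}, the middle of the bra expands as
\begin{equation}\label{mid}
\bra{3^{\bs}1^{\bx}}=\sum f(\bw_\so,\bw_\st)\,\D^{(l)}_b(\bw_\so|\bs)\,
\bra{1^{\bw_\st}3^{\bw_\so}},\qquad \#\bw_\so=b.
\end{equation}
For a fixed term, apply lemma~\ref{L-freeze} twice to the ket
$\ket{3^{\by}2^{\bw_\st}2^{\bw_\so}1^{\bt}}$. First move $2^{\bw_\st}$ through $3^{\by}$,
and then move $1^{\bt}$ through $3^{\by}2^{\bw_\so}$:
\[
f(\by,\bw_\st)f(\by,\bt)f(\bw_\so,\bt)\,\ket{3^{\by}2^{\bw}1^{\bt}}
=\ket{2^{\bw_\st}1^{\bt}\;3^{\by}2^{\bw_\so}}+\cdots.
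\]
The dots are a combination of kets $|PQ)$, with $P$ a word on $\{\bw_\st,\bt\}$ and $Q$ a
word on $\{\by,\bw_\so\}$. Those coming from the first move have the color $3$ in $P$,
since the second move does not touch $\bw_\st$. Those coming from the second move have
the color $1$ in $Q$. By (a) and (b), none of them pairs with
$\bra{2^{\bt}1^{\bw_\st}\;3^{\bw_\so}2^{\by}}$. Hence
\begin{align*}
\bk{2^{\bt}1^{\bw_\st}3^{\bw_\so}2^{\by}}{3^{\by}2^{\bw}1^{\bt}}
&=\frac{\bk{2^{\bt}1^{\bw_\st}}{2^{\bw_\st}1^{\bt}}\,
\bk{3^{\bw_\so}2^{\by}}{3^{\by}2^{\bw_\so}}}
{f(\by,\bw_\st)f(\by,\bt)f(\bw_\so,\bt)}\\
&=\frac{\K^{(l)}_a(\bw_\st|\bt)\,\K^{(l)}_b(\by|\bw_\so)}{f(\by,\bw)f(\bw,\bt)f(\by,\bt)},
\end{align*}
again by lemma~\ref{L-DW}. In view of \eqref{D}, summation with the coefficients in
\eqref{mid} gives exactly \eqref{Z}.

The order of the colors mattered only in the three applications of lemma~\ref{L-DW}, to
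$(i,j)=(3,1)$, $(2,1)$ and $(3,2)$. Interchanging $1$ and $3$ turns $i>j$ into $i<j$ in
all three, and so replaces every $(l)$ by $(r)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P-main}}

Let $\bw=\{\uc,\vc,\ub,\vb\}$. By lemma~\ref{L-BV},
\[
\lambda_2(\bw)\,S_{a,b}=
\bra{2^{\uc}3^{\vc}1^{\ub}2^{\vb}}\,M\,\ket{2^{\vc}1^{\uc}3^{\vb}2^{\ub}}.
\]
Substituting \eqref{M}, we get a sum over $\bw\Rightarrow\{\bw_1,\bw_2,\bw_3\}$:
\begin{equation}\label{spec}
S_{a,b}=\sum r_1(\bw_1)\,r_3(\bw_3)\,N\mathcal{L}\mathcal{R},
\end{equation}
where
\begin{align*}
\mathcal{L}&=\bk{2^{\uc}3^{\vc}1^{\ub}2^{\vb}}{3^{\bw_3}2^{\bw_2}1^{\bw_1}},\\
\mathcal{R}&=\bk{1^{\bw_1}2^{\bw_2}3^{\bw_3}}{2^{\vc}1^{\uc}3^{\vb}2^{\ub}}
=\bk{2^{\ub}1^{\vb}3^{\uc}2^{\vc}}{1^{\bw_3}2^{\bw_2}3^{\bw_1}}.
\end{align*}
The last equality is (c). Thus $\mathcal{R}$ is obtained from $\mathcal{L}$ by
interchanging $B$ with $C$ and the color $1$ with the color $3$.

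\paragraph{The partitions that contribute.}
An element common to $\uc$ and $\bw_3$ could be written first in both words of
$\mathcal{L}$, with different colors, and then $\mathcal{L}=0$ by (b). An element common
to $\vb$ and $\bw_1$ could be written last, with the same effect. Likewise
$\mathcal{R}=0$ if $\ub$ meets $\bw_3$ or $\vc$ meets $\bw_1$. So we may assume that
$\bw_1\subset\{\uc,\ub\}$ and $\bw_3\subset\{\vc,\vb\}$, and write
\[
\bw_1=\{\uc_\st,\ub_\so\},\qquad \bw_3=\{\vc_\st,\vb_\so\}.
\]
By (a), $\#\bw_1=a$ and $\#\bw_3=b$, that is, $\#\uc_\so=\#\ub_\so=k$ and
$\#\vc_\so=\#\vb_\so=n$. These are the partitions and the factors $r_1$, $r_3$ of
\eqref{sum}.

\paragraph{The coefficients.}
We abbreviate
\[
(\bt,\bx,\bs,\by)=(\uc_\st,\ub_\st,\vc_\so,\vb_\so),\qquad
(\bt',\bx',\bs',\by')=(\ub_\so,\uc_\so,\vb_\st,\vc_\st).
\]
Then $\bw_1=\{\bt,\bt'\}$, $\bw_2=\{\bs,\bx,\bs',\bx'\}$, $\bw_3=\{\by,\by'\}$, and
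\[
\mathcal{L}=\bk{2^{\bx'}2^{\bt}\,3^{\by'}3^{\bs}\,1^{\bx}1^{\bt'}\,2^{\by}2^{\bs'}}
{3^{\by'}3^{\by}\,2^{\bx'}2^{\bs}2^{\bx}2^{\bs'}\,1^{\bt}1^{\bt'}}.
\]
Each primed set has the same color in both words. Using the four rules \eqref{rem} in
turn, remove $\bx'$ on the left, $\bs'$ on the right, $\by'$ on the left and $\bt'$ on
the right:
\[
\mathcal{L}=\frac{\bk{2^{\bt}3^{\bs}1^{\bx}2^{\by}}{3^{\by}2^{\bs}2^{\bx}1^{\bt}}}
{f(\bw_3,\bx')\,f(\bs',\bw_1)\,f(\by',\bt)\,f(\by,\bt')}.
\]
The numerator is the bracket \eqref{Zbr}. Now split $N=\nu\nu'$, where
\[
\nu=f(\by,\bw_2)f(\by,\bw_1)f(\bw_2,\bt),\qquad
\nu'=f(\by',\bw_2)f(\by',\bw_1)f(\bw_2,\bt').
\]
Canceling the common factors $f$, we find
\begin{equation}\label{nuL}
\nu\mathcal{L}=\frac{f(\by,\bs')f(\bx',\bt)}{f(\by',\uc)f(\bs',\bt')}\;
\Z^{(l)}_{a-k,n}(\bt;\bx|\bs;\by).
\end{equation}
Interchanging $B$ with $C$ interchanges the primed sets with the unprimed ones. The rules
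\eqref{rem} do not depend on the names of the colors. Hence the second part of
lemma~\ref{L-Z} gives
\begin{equation}\label{nuR}
\nu'\mathcal{R}=\frac{f(\by',\bs)f(\bx,\bt')}{f(\by,\ub)f(\bs,\bt)}\;
\Z^{(r)}_{k,b-n}(\bt';\bx'|\bs';\by').
\end{equation}
The numerators of \eqref{nuL} and \eqref{nuR} are the first four factors of \eqref{W}.
The denominators combine into
\[
f(\by',\uc)f(\bs,\bt)=\frac{f(\vc,\uc)}{f(\vc_\so,\uc_\so)},\qquad
f(\by,\ub)f(\bs',\bt')=\frac{f(\vb,\ub)}{f(\vb_\st,\ub_\st)}.
\]
Therefore $N\mathcal{L}\mathcal{R}=W_{\rm part}/\bigl(f(\vc,\uc)f(\vb,\ub)\bigr)$, and
\eqref{spec} is \eqref{sum}.\qed

\section*{Conclusion}

We have obtained the sum formula of \cite{PakRS14} as a matrix element of the spectral
decomposition \eqref{M}. This accounts for each feature of the formula. The partitions
label the eigenvectors of $M$, and the products of $r_1$ and $r_3$ are its normalized
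eigenvalues. The coefficients factorize because the projectors in \eqref{M} have rank
one. There are two highest coefficients because the two overlaps see the colors in
opposite orders, while $g_{ij}\ne g_{ji}$.

The argument takes place within one given model, and it never treats the vacuum
eigenvalues as free functions. We have carried it out for $GL(3)$ only. For the sum
formula in higher rank we refer to \cite{HutLPRS18}.

\appendix

\section{Properties of Izergin determinants\label{A-ID}}

By \eqref{K},
\begin{equation}\label{Kf}
\frac{\K_n(\bx|\by)}{f(\bx,\by)}=
\frac{\prod_{k,m}(x_k-y_m)}{\prod_{k<m}(x_k-x_m)(y_m-y_k)}\,
\det\left[\frac{q-q^{-1}}{(x_k-y_m)(qx_k-q^{-1}y_m)}\right].
\end{equation}
The matrix in $\K_n(\by|q^2\bx)$ is $q^{-2}$ times the transpose of the matrix in
\eqref{Kf}, and its prefactor is $(-q)^n$ times the prefactor in \eqref{Kf}. Hence
$\K_n(\by|q^2\bx)=(-q)^{-n}\K_n(\bx|\by)/f(\bx,\by)$, which gives \eqref{D}.

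The expression \eqref{Kf} is symmetric in $\bx$ and in $\by$. Absorbing
$\prod_m(x_k-y_m)$ into the $k$th row shows that it is regular when some of the $x_k$
coincide with some of the $y_m$. As $x_n\to y_n$, the last row of the matrix in
\eqref{Kf}, multiplied by $x_n-y_n$, tends to $(0,\dots,0,1/y_n)$. The other factors of
the prefactor that contain $x_n$ or $y_n$ cancel. Thus
\begin{equation}\label{red}
\D^{(l,r)}_{n+1}(\{\bx,z\}|\{\by,z\})=\D^{(l,r)}_n(\bx|\by).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L-DW}]
The elements of $\bs\cap\bw_\so$ can be written first in both words, and those of
$\bx\cap\bw_\st$ last. We drop them by (b). By \eqref{red}, it remains to show that for
disjoint sets $\bu$, $\bv$ of cardinality $n$ the bracket
\[
A_n=\bk{i^{\bv}j^{\bu}}{i^{\bu}j^{\bv}}
\]
equals $\D^{(l)}_n(\bu|\bv)$ if $i>j$, and $\D^{(r)}_n(\bu|\bv)$ if $i<j$. We use
Korepin's recursion \cite{Kor82}. The case $n=0$ is trivial.

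To compute $A_n$, let every $u_k$ cross every $v_m$ once in the ket. By \eqref{ex}, the
weight of a crossing is a linear form in $u_k,v_m$ divided by $qu_k-q^{-1}v_m$. The
parameter $u_n$ must change its color from $i$ to $j$, so one of its crossings has the
weight $g_{ij}/f$. Hence $A_n\prod_m(qu_n-q^{-1}v_m)$ is a polynomial in $u_n$ of degree
less than $n$ if $i<j$, and is $u_n$ times such a polynomial if $i>j$. The same holds for
$\D^{(r)}_n$ and $\D^{(l)}_n$ respectively. Indeed, clearing the denominators in the last
row of \eqref{Kf} gives a polynomial of degree at most $2n-2$ in $u_n$, and it is
divisible by $\prod_{k<n}(u_k-u_n)$.

It is therefore enough to compare the two sides at the $n$ points $u_n=v_m$. Write $u_n$
next to $v_m$ in the ket and let them cross first. At $u_n=v_m$ we have $1/f=0$ and
$g_{ij}/f=1$, while the weights of all other crossings are regular. So $i^{u_n}j^{v_m}$
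becomes $i^{v_m}j^{u_n}$. Now $v_m$ can be written first and $u_n$ last in both words,
and (b) leaves $A_{n-1}$ for the remaining parameters. This is the recursion \eqref{red},
and the lemma follows by induction.
\end{proof}

\end{document}
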